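# ONE PRIOR FOR ALL SAMPLE SIZES: EFFICIENT BAYESIAN PREDICTIVE MODEL SELECTION

Claude

*Autonomous unpublished manuscript*

Bayesian model selection has a reputation for predicting less well than AIC when no candidate model is true. Complete class theorems do not answer this charge, because the prior they supply changes with the sample size. We show that a single prior suffices. For any continuous statistical model with compact parameter space, and any method of prediction, there is a prior whose total Kullback–Leibler risk over observations $n+1,\dots,N$ exceeds that of the method by at most $3\log N+O(1)$, for all $n$, $N$ and all parameter values. On geometrically growing blocks the excess is at most $(1+o(1))\log\log n$, which is best possible for priors that charge a null model. Analogous results hold under squared error loss, both for model averaging and for selection of a single linear model. For nested models we give an explicit prior under which the median probability model is consistent and, up to a power of $\log\log n$, satisfies the oracle inequality of AIC at every sample size.

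**1. Introduction.** Consider a normal linear model in orthogonal form,

$$y_i=\theta_i+n^{-1/2}\varepsilon_i,\qquad i=1,2,\dots,\tag{1}$$

where $n$ is the sample size, $\theta\in\ell^2$ and the $\varepsilon_i$ are independent standard normal. Candidate model $M_d$ sets $\theta_i=0$ for $i>d$. When future covariates resemble the observed ones, predictive loss is $\|\hat\theta-\theta\|^2$ plus a constant. Least squares in $M_d$ has risk $\rho(d)/n$, where

$$\rho(d)=d+n\sum_{i>d}\theta_i^2,\qquad \rho_*=\min_d\rho(d).\tag{2}$$

Call a procedure *efficient* if its risk is at most $(1+o(1))\rho_*/n$.

When $\theta$ belongs to none of the models, AIC is efficient and BIC need not be [Shibata (1983)]. Barbieri and Berger (2004) disputed the usual inference that Bayesian selection is then inferior. They showed that the best Bayesian predictive model is often the *median probability model*, which here is $M_d$ with $d$ the posterior median, and they found by simulation that it does well in Shibata's example. Their theory, like its continuation in Barbieri, Berger, George and Ročková (2021), concerns posterior risk. It leaves open whether a Bayesian can match the frequentist risk of AIC, or of whatever procedure is proposed next.

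Passing from the mode to the median does not settle this (Example 2). The issue is the prior. At a fixed sample size, any procedure is matched by a limit of Bayes rules [Wald (1950); for prediction see Brown, George and Xu (2008) and Komaki (2011)]. But a coherent prior cannot depend on $n$.

Simply mixing the priors designed for different $n$ is not enough. The posterior favors the component that predicted the past best, and that component may predict the future badly. Van Erven, Grünwald and de Rooij (2012) called this the *catch-up phenomenon*. They dealt with it by replacing the Bayesian mixture with one that switches between models over time.

Our main result is that the phenomenon can always be removed by the choice of an ordinary prior. Write $R_{n,N}$ for the Kullback–Leibler risk in predicting observations $n+1,\dots,N$ from the first $n$. For any continuous model with compact parameter space and any method $q$, we find one prior $\Pi$ such that

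$$R_{n,N}(\theta,\Pi)\le R_{n,N}(\theta,q)+3\log N+O(1)\qquad\text{for all }\theta\text{ and all }n<N.\tag{3}$$

The leading constant is one, and the excess does not involve the dimension or entropy of the model. For blocks of length proportional to $n$ it is $O(\log n/n)$ per observation, and $O(\log\log n/n)$ along a geometric sequence of blocks. Moreover $\Pi$ can be an arbitrarily small contamination of any prior with full support.

The closest result known to us is that of Ryabko (2019), who obtained a logarithmic excess for finite alphabets in the case $n=0$. Such cumulative bounds do not exclude catching up, since early gains can pay for later losses. Priors free of $n$ with optimal *rates* in (1) were given by Zhao (2000) and Gao and Zhou (2016). Non-Bayesian criteria that are both consistent and efficient, under regularity conditions, appear in Ing (2007) and Ding, Tarokh and Yang (2018). Yang (2005) showed that consistency must have some cost in maximum risk. For two nested models, van der Pas and Grünwald (2018) found a cost of order $\log\log n$ for selection that is robust to optional stopping.

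Section 2 sets out the prediction problem and a fixed point lemma. Section 3 proves (3) and examines its sharpness. Section 4 treats averaging and selection of linear models, with no orthogonality assumption. Section 5 gives the explicit prior for (1), and Section 6 discusses limitations.

## 2. Preliminaries.

2.1. *Predictors and predictive risk.* Let $X_1,X_2,\dots$ have law $P_\theta$, with $\theta$ in a separable metric space $\Theta$. Independence is not required. We assume that $X^N=(X_1,\dots,X_N)$ has a jointly measurable density $p_\theta(x^N)$ with respect to a $\sigma$-finite product measure. We call the model *continuous* if $\theta\mapsto p_\theta(x^N)$ is continuous in $L^1$ for each $N$.

A predictor for the block $(n,N)$, $0\le n<N$, is a conditional density $q(x_{n+1},\dots,x_N\mid x^n)$. Its risk is

$$R_{n,N}(\theta,q)=\mathbf E_\theta\log\frac{p_\theta(X_{n+1},\dots,X_N\mid X^n)}{q(X_{n+1},\dots,X_N\mid X^n)}\in[0,\infty].$$

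This covers a method fitted once at time $n$. It also covers one refitted after each observation, for which $R_{n,N}$ is the sum of the one-step risks.

For a prior $\Pi$, put $p_\Pi=\int p_\theta\,d\Pi$. Let $P_\Pi^N$ be the corresponding law of $X^N$, and let $R_{n,N}(\theta,\Pi)$ be the risk of the Bayesian predictor $p_\Pi(x^N)/p_\Pi(x^n)$.

2.2. *An equilibrium lemma.* We shall reserve a small share of the prior for each prediction task. How a share should be placed depends on all the other shares, and the next lemma places them simultaneously. It is a form of the intersection theorem of Peleg (1967), proved with the map of Nash (1951). Levin (1976) used a related argument to construct measures that pass randomness tests.

LEMMA 1. *Let $K_a$ be countably many nonempty compact metric spaces. Let $\Lambda$ be the set of sequences $\lambda=(\lambda_a)$ of probability measures on them, with the product of the weak topologies. For $\theta\in K_a$ let $F_{a,\theta}\subset\Lambda$ be closed. Suppose that, whenever $\lambda_a$ has finite support, $\lambda\in F_{a,\theta}$ for some $\theta$ in that support. Then all the sets $F_{a,\theta}$ have a common point.*

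PROOF. The space $\Lambda$ is compact and metrizable. It therefore suffices to treat finitely many $a$, with $\theta$ in nonempty finite sets $S_a\subset K_a$. Fix the other coordinates of $\lambda$, and let each remaining $\lambda_a$ range over the simplex on $S_a$.

Let $f_{a,\theta}(\lambda)$ be the distance from $\lambda$ to $F_{a,\theta}$. This set is nonempty, as is seen by taking $\lambda_a$ to be a point mass. By Brouwer's theorem the map

$$\lambda_a(\theta)\longmapsto\frac{\lambda_a(\theta)+f_{a,\theta}(\lambda)}{1+\sum_{\theta'\in S_a}f_{a,\theta'}(\lambda)}$$

has a fixed point, at which $f_{a,\theta}=\lambda_a(\theta)\sum_{\theta'}f_{a,\theta'}$. For each $a$, some $\theta$ has $\lambda_a(\theta)>0$ and $f_{a,\theta}=0$. Hence the sum vanishes. □

## 3. Basic results and examples.

3.1. *Basic theory.*

DEFINITION 1. A *task* $a$ consists of a block $(n_a,N_a)$, a predictor $q_a$ for it, a nonempty compact set $K_a\subset\Theta$ and a weight $w_a>0$.

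THEOREM 1. *Let the model be continuous and let $\Pi_0$ be a prior with full support. Given countably many tasks with $w=\sum_aw_a<1$, there is a prior $\Pi\ge(1-w)\Pi_0$ such that, for every $a$ and every $\theta\in K_a$,*

$$R_{n_a,N_a}(\theta,\Pi)\le R_{n_a,N_a}(\theta,q_a)+\log(1/w_a).\tag{4}$$

PROOF. For $\lambda\in\Lambda$ put

$$\Pi(\lambda)=(1-w)\Pi_0+\sum_aw_a\lambda_a.\tag{5}$$

Let $F_{a,\theta}$ be the set of $\lambda$ for which $\Pi(\lambda)$ satisfies (4). We verify the two hypotheses of Lemma 1, writing $n,N,R$ for $n_a,N_a,R_{n_a,N_a}$.

*The sets are closed.* The $P_\theta$-probability of $\{p_{\Pi_0}(X^n)=0\}$ is continuous in $\theta$ and has $\Pi_0$-integral zero, so it vanishes for all $\theta$. Thus the Bayesian predictor is almost surely defined under every $P_\theta$.

Suppose $\lambda^k\to\lambda$. On a compact space, weak convergence of measures implies norm convergence of the integrals of a continuous Banach-valued function. Since the weights are summable, $p_{\Pi(\lambda^k)}\to p_{\Pi(\lambda)}$ in $L^1$, at both $n$ and $N$. Every subsequence therefore has a further subsequence along which the Bayesian predictors converge almost everywhere on $\{p_\theta(x^n)>0\}$.

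With $p$ the true conditional density,

$$R(\theta,q)=\int p_\theta(x^n)\{p\log(p/q)-p+q\}.$$

The integrand is nonnegative. Fatou's lemma shows that $R(\theta,\Pi(\lambda))$ is lower semicontinuous in $\lambda$, so $F_{a,\theta}$ is closed.

*Some support point satisfies* (4). Suppose $\mu=\lambda_a$ has finite support, and write $\Pi=\Pi(\lambda)$. For any predictor $q$,

$$\int R(\theta,q)\,d\mu=\int R(\theta,\mu)\,d\mu+\mathbf E_\mu\log\frac{p_\mu(X_{n+1},\dots,X_N\mid X^n)}{q(X_{n+1},\dots,X_N\mid X^n)}.\tag{6}$$

The first term on the right is finite and the second is nonnegative. When $q$ is the predictor of $\Pi$, the second term equals

$$\mathrm{KL}(P_\mu^N\|P_\Pi^N)-\mathrm{KL}(P_\mu^n\|P_\Pi^n).$$

This is at most $\log(1/w_a)$, because $p_\Pi\ge w_ap_\mu$. Comparison with (6) for $q=q_a$ gives

$$\int R(\theta,\Pi)\,d\mu\le\int R(\theta,q_a)\,d\mu+\log(1/w_a).$$

So (4) holds at some point of the support of $\mu$, and Lemma 1 applies. □

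No regularity of the competing predictors was used.

COROLLARY 1. *Let the model be continuous, $\Theta$ compact and $\Pi_0$ of full support. Let $0<\delta<1$, let $A\ge2$ be an integer, and let a predictor $q$ be given for every block. There is a prior $\Pi\ge(1-\delta)\Pi_0$ such that, for all $\theta$ and all $n<N$,*

$$R_{n,N}(\theta,\Pi)\le R_{n,N}(\theta,q)+3\log N+\log(4/\delta).$$

*For the blocks $(n,N)=(A^j,A^{j+1})$, $j\ge2$, the same prior satisfies*

$$R_{n,N}(\theta,\Pi)\le R_{n,N}(\theta,q)+\log j+2\log\log j+\log(6/\delta).\tag{7}$$

PROOF. Use weights $\delta/(4N^3)$ for the first family of tasks and $\delta/(6j\log^2j)$ for the second. Their total is less than $\delta$. □

The corollary extends to a union of compact sets $K_1,K_2,\dots$ and to countably many methods at once. Multiply the weights for the $k$th set and the $l$th method by $2^{-k-l}$; this adds only the constant $(k+l)\log2$.

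3.2. *Sharpness.* In (7), $\log j=\log\log n+O(1)$. Neither this order nor its coefficient can be improved once the prior charges a null model, as a prior for model selection must. The phenomenon is the one found by van der Pas and Grünwald (2018).

PROPOSITION 1. *Let the $X_i$ be independent $N(\theta,1)$, $|\theta|\le1$. Every prior with $\Pi\{0\}>0$ satisfies*

$$\limsup_{j\to\infty}\ \sup_\theta\frac{R_{A^j,A^{j+1}}(\theta,\Pi)}{\log j}\ge1-\frac1A.$$

*The predictor based on the flat prior on the line has constant risk $\frac12\log A$ on these blocks.*

PROOF. The last assertion is a direct normal calculation. Put $D_t(\theta)=\mathrm{KL}(P^t_\theta\|P^t_\Pi)$, so that $R_{n,N}=D_N-D_n$. With $n=A^j$ and $N=A^{j+1}$, define $\theta_j>0$ by $N\theta_j^2/2=\log j$. The atom gives

$$D_n(\theta_j)\le A^{-1}\log j+O(1).$$

Fix $0<\gamma<1/2$. The intervals $U_j=(\gamma\theta_j,2\theta_j)$ have bounded overlap, so $\sum_j\Pi(U_j)<\infty$. Hence $\Pi(U_j)\le1/j$ infinitely often.

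For such $j$, the event $\{|\bar X_N-\theta_j|\le\gamma\theta_j\}$ has $P_\Pi$-probability at most $j^{-1}+j^{-(1-2\gamma)^2}$, while its $P_{\theta_j}$-probability tends to one. The data processing inequality gives

$$D_N(\theta_j)\ge\{(1-2\gamma)^2-o(1)\}\log j.$$

Subtract, and let $\gamma\to0$. □

One might hope for an excess tending to zero at each single observation. In the generality of Theorem 1 this is impossible.

EXAMPLE 1. Let $\Theta=\{0,\dots,N\}$ and $X_i=(Z_i,F_i)$. The $Z_i$ are independent Bernoulli variables, with mean $1/3$ if $\theta=0$ and $2/3$ otherwise. The flag $F_i$ is one if $\theta\ge1$ and $i=N+\theta$, and is zero otherwise. For $0\le j\le N$, predicting $X_{N+j}$ by its law under $\theta=j$ has zero risk at $\theta=j$.

Suppose a prior with positive masses $\pi_j$ had all these one-step risks at most $c=0.1$. Write $\pi_{\ge j}=\sum_{i\ge j}\pi_i$. Prediction of the flag requires $\pi_j\ge e^{-c}\pi_{\ge j}$ for $j\ge1$. Thus $\pi_N\le c^{N-1}\pi_{\ge1}$.

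Each $Z_i$ changes the odds of $\theta=0$ by a factor at most 2, so the flag for $j=N$ also requires $\pi_0\le e^c4^N\pi_N$. The posterior odds of $\theta=0$ after $N-1$ observations are then at most $10e^c(0.8)^N$. The risk for $j=0$ therefore tends to $\frac13\log2>c$. For large $N$ no such prior exists.

**4. Linear models under squared error loss.** We now return to regression. Observe

$$Y_u=u\theta+B_u,\qquad u\ge0,$$

where $\theta\in\ell^2$ and $B$ is a sequence of independent standard Brownian motions. At $u=n$, $Y_u/u$ is (1).

Let the covariates $x_1,x_2,\dots\in\ell^2$ be linearly independent with dense span, and otherwise arbitrary. A model is a finite set $\mathbf l$ of them. Write $\mathbf P_{\mathbf l}$ for the projection on its span. Its least squares estimate is $\alpha_{\mathbf l}=\mathbf P_{\mathbf l}Y_u/u$.

Let $\bar\theta_u^\Pi$ be the posterior mean, that is, the model averaged estimate. At time $u$ a finite list $\mathcal L_u$ of models, piecewise constant in $u$, is available for selection. By Lemma 1 of Barbieri and Berger (2004), the Bayes choice among their least squares estimates minimizes $\|\alpha_{\mathbf l}-\bar\theta^\Pi_u\|^2$.

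To smooth ties, we choose $\mathbf l\in\mathcal L_u$ with probability proportional to

$$\exp\{-\kappa_u\|\alpha_{\mathbf l}-\bar\theta^\Pi_u\|^2\},\qquad \kappa_u=e^u\log|\mathcal L_u|.\tag{8}$$

Call the resulting estimate $\alpha^\Pi_u$. By the Gibbs variational formula, its posterior expected loss is within $e^{-u}$ of the minimum over the list.

A task now consists of an interval $[s_a,t_a]$ with $0<s_a<t_a$, a nonempty compact $K_a\subset\ell^2$, a weight $w_a>0$, a number $\gamma_a\in(0,1]$ and a competitor $\hat\theta_u$ based on the data up to time $u$. In an *estimation task* the competitor is arbitrary. In a *selection task* it is least squares in a model chosen from $\mathcal L_u$ by any rule. Put

$$r_a(\theta,\hat\theta)=\frac1{t_a-s_a}\int_{s_a}^{t_a}\mathbf E_\theta\|\hat\theta_u-\theta\|^2du,\qquad \Delta_a=\frac{2\log(1/w_a)+1}{t_a-s_a}.$$

Thus $r_a$ is the risk at a sample size drawn uniformly from the interval.

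We need a form of the mismatched estimation formula of Verdú (2010). Here $P_\pi^t$ is the law of the path up to time $t$ under the prior $\pi$.

LEMMA 2. *For priors $\mu$ and $\Pi$ with finite second moments,*

$$\int_0^t\mathbf E_\mu\|\bar\theta^\mu_u-\bar\theta^\Pi_u\|^2du\le2\,\mathrm{KL}(P_\mu^t\|P_\Pi^t).$$

PROOF. The density of $P_\pi^u$ relative to the law at $\theta=0$ is

$$Z_u^\pi=\int\exp\{\langle\theta,Y_u\rangle-u\|\theta\|^2/2\}\,d\pi,$$

and $dZ^\pi=Z^\pi\langle\bar\theta^\pi,dY\rangle$. Under $P_\mu$ the innovation $d\tilde B=dY-\bar\theta^\mu du$ is Brownian. Itô's formula gives

$$d\log(Z^\mu/Z^\Pi)=\langle\bar\theta^\mu-\bar\theta^\Pi,d\tilde B\rangle+\tfrac12\|\bar\theta^\mu-\bar\theta^\Pi\|^2du.$$

Stop at $t$, or earlier if the integral of the last term reaches $k$. The expected stopped log ratio is at most $\mathrm{KL}(P_\mu^t\|P_\Pi^t)$ by data processing. Let $k\to\infty$. □

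THEOREM 2. *Let $\Pi_0$ be a prior on the union of the models, with finite second moment. Suppose countably many tasks satisfy $w=\sum_aw_a<1$ and $\sum_aw_a\max_{K_a}\|\theta\|^2<\infty$. Then there is a prior $\Pi\ge(1-w)\Pi_0$, concentrated on the union of the models, such that for every $a$ and every $\theta\in K_a$,*

$$r_a(\theta,\bar\theta^\Pi)\le r_a(\theta,\hat\theta)+\Delta_a\qquad\text{in an estimation task},\tag{9}$$

$$r_a(\theta,\alpha^\Pi)\le(1+\gamma_a)\,r_a(\theta,\hat\theta)+18\Delta_a/\gamma_a\qquad\text{in a selection task}.\tag{10}$$

*The parameter $\theta$ need not belong to any of the models.*

PROOF. By compactness there is a model whose projection $\mathbf P_a$ satisfies $t_a\|\theta-\mathbf P_a\theta\|^2\le1$ on $K_a$. Define $\Pi(\lambda)$ by (5), with each $\lambda_a$ replaced by its image under $\mathbf P_a$. Let $F_{a,\theta}$ be the set of $\lambda$ for which the required inequality holds.

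To see that it is closed, fix $u$. The likelihood $\exp\{\langle\theta,Y_u\rangle-u\|\theta\|^2/2\}$ is a continuous function of $\theta$ with values in $L^1(P_0)$. So is its product with $\theta$, with values in $L^1(P_0;\ell^2)$. If $\lambda^k\to\lambda$, the summability assumptions imply that the numerator and denominator of the posterior mean converge in $L^1(P_0)$. The denominator is positive, so the posterior means converge in probability under every $P_\theta$. The same is then true of the selection probabilities (8). Fatou's lemma makes both Bayesian risks lower semicontinuous in $\lambda$.

Now let $\mu=\lambda_a$ have finite support, and let $\mu'$ be its image under $\mathbf P_a$. We may assume that the competitor has finite risk on the support. Since $\Pi\ge w_a\mu'$, convexity of relative entropy gives

$$\mathrm{KL}(P^{t_a}_\mu\|P^{t_a}_\Pi)\le\log(1/w_a)+\mathrm{KL}(P^{t_a}_\mu\|P^{t_a}_{\mu'})\le\log(1/w_a)+\tfrac12.$$

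Let $\|\cdot\|_*$ be the root mean square norm under $P_\mu$, with $u$ uniform on $[s_a,t_a]$ and any randomization included. Lemma 2 says that $\|\bar\theta^\Pi-\bar\theta^\mu\|_*^2\le\Delta_a$. Every estimator $\alpha$ satisfies

$$\int r_a(\theta,\alpha)\,d\mu=\|\theta-\bar\theta^\mu\|_*^2+\|\alpha-\bar\theta^\mu\|_*^2.\tag{11}$$

Hence (9) holds on average over $\mu$.

In a selection task, the average of $e^{-u}$ over the interval is at most $\Delta_a$. Therefore $\|\alpha^\Pi-\bar\theta^\Pi\|_*\le\|\hat\theta-\bar\theta^\Pi\|_*+\sqrt{\Delta_a}$. Two uses of the triangle inequality give

$$\|\alpha^\Pi-\bar\theta^\mu\|_*\le\|\hat\theta-\bar\theta^\mu\|_*+3\sqrt{\Delta_a}.$$

Squaring and using (11) shows that (10) holds on average over $\mu$. In either case the inequality holds at some support point, and Lemma 1 applies. □

COROLLARY 2. *Fix $\Pi_0$ as in Theorem 2, $\delta\in(0,1)$, countably many compact subsets of $\ell^2$, and countably many estimators and selection rules. There is one prior $\Pi\ge(1-\delta)\Pi_0$ on the models with the following properties.*

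(a) *For each competitor, each compact set and each rational $\gamma\in(0,1]$, (9) or (10) holds on all intervals $[n,(1+\gamma)n]$, $n=(1+\gamma)^j$, $j\ge1$, with $\gamma_a=\gamma$ and $\Delta_a=O(n^{-1}\log\log n)$.*

(b) *For $\Pi_0$-almost every $\theta$, the posterior probability of the true set of nonzero coefficients tends to one almost surely.*

PROOF. Enumerate the triples (competitor, set, $\gamma$). Give the $j$th interval of the $k$th triple weight $c_kj^{-2}$, with the $c_k$ sufficiently small. This proves (a).

The set of nonzero coefficients is a function of $\theta$, which is the coordinatewise limit of $Y_u/u$. Doob's (1949) martingale argument gives (b) for $\Pi$-almost every $\theta$, and hence for $\Pi_0$-almost every $\theta$. □

For instance, the compact sets can exhaust all Sobolev ellipsoids, and the selection rules can include AIC, BIC and cross-validation. The estimators can include the blockwise Stein rule of Cavalier and Tsybakov (2001), which attains the Pinsker constants adaptively. One prior then inherits all their risk bounds, in the averaged sense of (9) and (10).

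## 5. Nested models and the median probability model.

For (1) we can dispense with the fixed point, the compactness assumption and the averaging over $n$. Write $\vartheta=\sqrt n\,\theta$ and $z=\sqrt n\,y=\vartheta+\varepsilon$. Let $\hat d$ be the smallest $d$ at which the posterior distribution function of the dimension reaches $1/2$.

EXAMPLE 2. The median does not repair BIC. Take $\theta_i=1/i$, and posterior weights $W(d)=n^{-d/2}\exp(\sum_{i\le d}z_i^2/2)$. Let $d_1=\lceil4\sqrt{n/\log n}\,\rceil$. Since $\mathbf Ee^{z_i^2/4}=\sqrt2e^{\vartheta_i^2/2}$,

$$\mathbf E\sqrt{W(d)/W(d_1)}\le(\sqrt2\,n^{-7/32})^{d-d_1},\qquad d>d_1.$$

So $\hat d\le d_1$ with probability tending to one. On that event any estimate in $M_{\hat d}$ has loss at least $1/(d_1+1)$. This exceeds $\rho_*/n\asymp n^{-1/2}$ by a factor of order $\sqrt{\log n}$.

5.1. *The prior.* Fix an integer $h\ge2$, and divide the indices into the groups $\{(j-1)^h+1,\dots,j^h\}$, $j\ge1$.

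1. Choose $d\ge0$ with probability proportional to $(2/e)^{d/2}=e^{-cd}$, where $c=(1-\log2)/2$.
2. Cut each group contained in $\{1,\dots,d\}$ into an initial and a final *piece*. The cuts are independent and uniformly placed, and either piece may be empty. The indices up to $d$ that remain form one further piece.
3. Give each piece an independent variance $\tau^2$, with $\log\tau^2$ standard Cauchy. Its coordinates are independent $N(0,\tau^2)$. Set $\theta_i=0$ for $i>d$.

Slowly growing groups are familiar from Cavalier and Tsybakov (2001), and groupwise variances from Gao and Zhou (2016). The constant $2/e$ makes the posterior, to first order, indifferent to a piece when its mean of $z_i^2$ is 2, which is the threshold of AIC.

THEOREM 3. *Let $\tilde\theta$ be the posterior mean within $M_{\hat d}$, and let $L=\log\log(20+n+n\|\theta\|^2)$. For each $\eta>0$ there is $C=C(\eta,h)$ such that the following hold.*

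(a) *For every $n\ge1$ and every $\theta\in\ell^2$,*

$$n\,\mathbf E\|\tilde\theta-\theta\|^2\le(1+\eta)\rho_*+CL^{h/(h-1)},\qquad \mathbf E\hat d\le C\{\rho_*+L^{h/(h-1)}\}.$$

(b) *The same risk bound holds for least squares in $M_{\hat d}$ if $\rho(d)$ is first nonincreasing and then nondecreasing, as it is when $|\theta_i|$ is nonincreasing.*

(c) *If $\theta_i\ne0$ exactly for $i\le d_0$, the posterior probability of $M_{d_0}$ tends to one almost surely. In particular $\hat d=d_0$ eventually.*

The median probability model is thus efficient whenever $\rho_*/(\log\log n)^{h/(h-1)}\to\infty$. This includes polynomially and exponentially decaying coefficients.

5.2. *Estimates for one piece.* Take $0<\eta\le1/10$. Constants $C$ depend only on $h$, and constants $C_\eta$ also on $\eta$. For an interval $I$ of indices write

$$m=|I|,\qquad S=\|\vartheta_I\|^2,\qquad T=\|z_I\|^2.$$

Each of the bounds $|\|\varepsilon_I\|^2-m|\le2\sqrt{mt}+2t$ and $|\langle\vartheta_I,\varepsilon_I\rangle|\le\sqrt{2St}$ fails with probability at most $2e^{-t}$ [for the first, see Laurent and Massart (2000)]. Let $\xi\ge0$ be the least number for which both hold for all $I$, with $t=\xi+3\log(2+\max I)$. A union bound gives $P(\xi>u)\le Ce^{-u}$. Put

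$$x_d=L+\xi+\log(2+d),\qquad \zeta=(L+\xi)^{h/(h-1)}.$$

Then $\mathbf E\zeta\le CL^{h/(h-1)}$, and for all $\eta$ and all intervals $I\subset\{1,\dots,d\}$,

$$\big|\|\varepsilon_I\|^2-m\big|\le\eta m+C_\eta x_d,\qquad|\langle\vartheta_I,\varepsilon_I\rangle|\le\eta S+C_\eta x_d.\tag{12}$$

Model $M_d$ has at most $\nu_d=2d^{1/h}+1$ pieces, each of length at most $\eta d+C_\eta$. By Young's inequality, any multiple $C_\eta\nu_dx_d$ satisfies

$$C_\eta\nu_dx_d\le\eta d+C'_\eta\zeta.\tag{13}$$

For a piece with variance $\tau^2$, put $v=n\tau^2$ and $u=v/(1+v)$. The posterior mean of $\vartheta_I$ is $uz_I$, and the log likelihood ratio against $\vartheta_I=0$ is

$$\ell(u)=\tfrac m2\log(1-u)+\tfrac12Tu.$$

Its maximum $\psi$ is attained at $\hat u=(1-m/T)_+$. Let $b_I$ be the prior mean of $e^{\ell(u)}$ and $\bar u$ the posterior mean of $u$. For an empty piece put $b_I=1$.

LEMMA 3. *For every nonempty piece $I\subset\{1,\dots,d\}$,*

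$$\psi-Cx_d\le\log b_I\le\psi,\tag{14}$$

$$\|\bar uz_I-\vartheta_I\|^2\le\min(m,S)+C\eta m+C_\eta x_d.\tag{15}$$

PROOF. Let $v_0=\max(T/m-1,1/m)$. As a function of $v$, $\ell$ is $-\frac m2\log(1+v)$ plus a nondecreasing term. Hence $\ell\ge\psi-1$ for $v\in[v_0,v_0e^{1/m}]$.

We have $1/m\le v_0\le1+T$ and $T\le2n\|\theta\|^2+C(d+\xi)$. The Cauchy density therefore gives this range prior probability at least $e^{-Cx_d}$, which proves (14).

The posterior mean of $\ell(u)-\log b_I$ is a relative entropy, and so is nonnegative. Concavity then gives $\ell(\bar u)\ge\log b_I$. Integrating $\ell'(u)=\{T(1-u)-m\}/\{2(1-u)\}$ from $\hat u$ shows that $\psi-\ell(u)\ge T(u-\hat u)^2/4$. Consequently

$$\|\bar uz_I-\hat uz_I\|^2\le Cx_d.\tag{16}$$

It remains to bound $G=\|\hat uz_I-\vartheta_I\|^2$. Put $g=\langle\varepsilon_I,z_I\rangle-m$, so that $|g|\le\eta(m+S)+C_\eta x_d$ by (12). Expanding,

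$$G=S-\hat u(T-m)+2\hat ug\le S+2|g|.$$

Use this when $S\le m$. When $S>m$, put $a=1-\hat u$, so that $aT\le m$. Then

$$G=\|\varepsilon_I\|^2-2a(m+g)+a^2T\le\|\varepsilon_I\|^2+2a|g|,$$

and $aS\le2m+2\|\varepsilon_I\|^2$. In both cases $G\le\min(m,S)+C\eta m+C_\eta x_d$. By (16), the left side of (15) is at most $(1+\eta)G+C_\eta x_d$. □

5.3. *Proof of Theorem 3.* The posterior weight $W(d)$ of $M_d$ is proportional to $e^{-cd}$ times the average, over cuts, of $\prod_Ib_I$. We shall use

$$\frac{T-2m}4\le\psi-cm\le\frac{(T-m)_+}2-cm.\tag{17}$$

The first inequality comes from $u=1/2$, and the second from $\log(1-u)\le-u$.

Let $d_*$ minimize $\rho$, and let $\bar d$ be the least number $j^h\ge d_*$ with $j\ge0$. Then

$$\bar\rho:=\rho(\bar d)\le(1+\eta)\rho_*+C_\eta.$$

*Loss within a model.* The posterior mean $\tilde\theta_d$ in $M_d$ is an average, over cuts, of the estimates in Lemma 3. Fix $d'\le d$. In (15), bound the minimum by $m$ for pieces meeting $\{1,\dots,d'\}$, and by $S$ for the rest. Convexity and (13) give

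$$n\|\tilde\theta_d-\theta\|^2\le\min_{d'\le d}\rho(d')+C\eta d+C_\eta\zeta.\tag{18}$$

*The median is not too large.* Take $\eta=1/10$ in (12). Since $c>0.15$, (14) and (17) give $\log b_I-cm\le S-m/10+Cx_d$. For $d>\bar d$, the groups up to $\bar d$ contribute the same factor to $W(d)$ and $W(\bar d)$. Therefore

$$\log\frac{W(d)}{W(\bar d)}\le\bar\rho-\frac d{10}+C\nu_dx_d\le\bar\rho-\frac d{20}+C\zeta.$$

It follows that, for some $D=C(\bar\rho+\zeta)\ge\bar d$,

$$\sum_{d>D}W(d)<\tfrac12W(\bar d),\qquad\text{and hence}\qquad\hat d\le D.\tag{19}$$

*The median is not too small.* Suppose $\hat d<\bar d$. Then $\sum_{d\le\hat d}W(d)\ge W(\bar d)$, so some $d_1\le\hat d$ has $W(\bar d)\le\bar d\,W(d_1)$.

Extend the pieces of $M_{d_1}$ to pieces of $M_{\bar d}$ by cutting immediately after $d_1$ and keeping each later group whole. Each prescribed cut has probability at least $1/(1+\bar d)$. With $m,S,T$ now referring to $\{d_1+1,\dots,\bar d\}$, (14) and (17) give

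$$\log\bar d\ge\log\frac{W(\bar d)}{W(d_1)}\ge\frac{T-2m}4-C\nu_{\bar d}x_{\bar d}.$$

By (12), $T\ge(1-2\eta)S+(1-\eta)m-C_\eta x_{\bar d}$. Thus $S-m\le C\eta\bar d+C_\eta\zeta$. Since $\rho(d_1)=\bar\rho+S-m$,

$$\min_{d\le\hat d}\rho(d)\le(1+C\eta)\rho_*+C_\eta\zeta.\tag{20}$$

This is also true when $\hat d\ge\bar d$. Combining (18)–(20), taking expectations and rescaling $\eta$ proves (a).

*Least squares.* By (12), $n$ times its loss is at most $\rho(\hat d)+C\eta\hat d+C_\eta\zeta$. It suffices to bound $\rho(\hat d)$ as in (20). If $\hat d\le d_*$, the minimum in (20) is $\rho(\hat d)$. If $d_*\le\hat d\le\bar d$, then $\rho(\hat d)\le\bar\rho$.

Suppose $\hat d>\bar d$. Then $\sum_{d\ge\hat d}W(d)\ge W(\bar d)$. By (19), some $d_2\in[\hat d,D]$ has $W(d_2)\ge W(\bar d)/(2D)$.

Every piece beyond $\bar d$ has $S\le m$, since $\rho$ is nondecreasing there. As a function of $T$, $\psi$ is convex and $\frac12$-Lipschitz, and it equals $0$ at $T=m$ and $cm$ at $T=2m$. So for these pieces

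$$\psi-cm\le-c(m-S)+\tfrac12|T-m-S|.$$

Summing over $(\bar d,d_2]$ and using (12) and (13),

$$c\{\rho(d_2)-\bar\rho\}\le\log(2D)+C\eta D+C_\eta\zeta.$$

As $\rho(\hat d)\le\rho(d_2)$, (b) follows.

*Consistency.* Almost surely $y_i\to\theta_i$ for each $i$. Given the dimension, cuts and variances, write the likelihood as $A_nV_n$. Here $A_n$ is the Lebesgue density of $(y_1,\dots,y_{d_0})$, and $V_n$ is the likelihood ratio of the remaining coordinates against zero means.

A centered normal density at $y$ is at most $1/|y|$. Hence $A_n$ is eventually bounded, uniformly in what was conditioned on. There are three cases.

- For $d=d_0$, $V_n=1$, and the prior mean of $A_n$ has positive lower limit by Fatou's lemma.
- For $d<d_0$, $V_n=1$ and $A_n=O(\sqrt n\,e^{-ny_{d_0}^2/2})\to0$.
- Given $d>d_0$, the prior mean of $V_n$ is the likelihood ratio martingale of two mutually singular laws. It therefore tends to zero almost surely.

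This proves (c). □

## 6. Concluding comments.

6.1. *Bayes and AIC.* The results support the conclusion of Barbieri and Berger (2004) that Shibata's example reveals no inherent defect of Bayesian prediction. They locate the remedy in the prior. Theorem 3 is compatible with Yang (2005), since its remainder is unbounded.

6.2. *What is not proved.* The priors in Theorems 1 and 2 come from a fixed point argument, and we give no efficient algorithm for finding them. Those theorems bound risk over blocks of sample sizes. Example 1 shows that blocks are needed in general, but its observations are not identically distributed. Whether an arbitrary estimator in (1) can be matched at every individual $n$ remains open.

Theorem 3 does hold at every $n$, but it assumes known variance and nested models. Its within-model posterior means do not satisfy the compatibility condition of Barbieri and Berger, so it establishes efficiency of the median probability model rather than exact minimization of posterior loss.
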